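# Sharp thresholds for parity-dependent localization in $N$ strongly coupled chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Localization at zero energy in $N$ disordered chains with large inter-chain hopping $t$ depends on the parity of $N$. This has been explained perturbatively for fixed $N$ and $t\to\infty$. We prove asymptotic laws for the smallest Lyapunov exponent $\gamma_1$ when $N$, $t$ and the disorder $W$ vary together. For open boundaries, fixed $W$ and even $N$ there is a sharp threshold $t=2N/\pi$. The exponent is of order $1$ above it, $N^{-1/3}$ at it, and $1/N$ below it, away from subband edges. Odd widths follow a single effective chain for all $t/N>1/\pi$. Their immunity to strong localization ends at $W\sim t/\sqrt N$, up to logarithms. For periodic boundaries we find the thresholds of all classes of $N$ modulo four, and a window of $t/N$ in which the parity effect is reversed.

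## I. Introduction

How strongly must disordered chains be coupled before the parity of their number matters? A strip of $N$ chains has a finite localization length $1/\gamma_1$ for any disorder [1,2], and this length is normally expected to grow smoothly with $N$ [3].

Weinmann and Evangelou [4] found an exception at large inter-chain hopping $t$. Localization is then very strong unless $N$ is odd, for open lateral boundary conditions (BC), or a multiple of four, for periodic BC. For these widths, lowest-order perturbation theory in $1/t$ gave them an effective chain with $\gamma_1\approx0.019\,W^2/N$. From numerical data they conjectured that the oscillations appear for $t\gtrsim N$ or $t\gtrsim W$, and that localization is weak for all widths when $N\gtrsim t\gtrsim1$.

The boundary $t\sim N$ is outside the reach of that expansion. The transverse level spacing is then of order one and may be smaller than $W$, while the number of evanescent channels diverges. Weak-disorder theory is well developed for one chain [5,6] and for ladders [7,8]. For strips, Schulz-Baldes [9] proved a lower bound of order $W^2/N$ at non-resonant energies, with an error that is not controlled in $N$. Diffusion limits of the transfer matrices are known at fixed width [10], also with evanescent channels [11]. The fixed-disorder bounds of Refs. [12,13] are exponentially small in the width, and the recent sharp results of Refs. [14,15] concern block and continuum models.

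Our main result is the asymptotic behavior of $\gamma_1$ for every positive limit of $t/N$, including infinity, and for all $W$ up to $t/\sqrt N$ apart from logarithms. A separate inequality shows that this disorder scale is the correct one.

Section II defines the model and states the results. They are proved in Secs. III and IV and discussed in Sec. V. Section VI concludes.

## II. Asymptotic approach to localization

### A. Strip of $N$ coupled chains

We set the longitudinal hopping to one and take $N\ge3$. After the substitution $\psi_j\to(-1)^j\psi_j$, the zero-energy equation and its transfer matrix $T(H_j)$ are given by

$$\psi_{j+1}=H_j\psi_j-\psi_{j-1},\qquad H_j=h+V_j,\qquad T(D)=\begin{pmatrix}D&-1\\1&0\end{pmatrix}.\tag{1}$$

Here $h$ is $t$ times the adjacency matrix of a path (open BC) or a ring (periodic BC) of $N$ sites. The matrix $V_j$ is diagonal, with independent entries $\epsilon_{i,j}$ uniform in $[-W/2,W/2]$. The positive Lyapunov exponents are $\gamma_1\le\dots\le\gamma_N$.

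Let $N_*=N+1$ for open BC and $N_*=N$ for periodic BC. The levels of $h$ are

$$E_l=2t\sin\frac{\pi l}{2N_*},\qquad |l|\le N .\tag{2}$$

For open BC, $l\equiv N+1 \pmod 2$ and the modes are $\sqrt{2/N_*}\,\sin(\pi i/2-\pi li/2N_*)$. For periodic BC, $l\equiv N\pmod 4$, and each level with $|l|<N$ carries this mode and the corresponding cosine.

Let $l_0$ be the smallest $|l|$ and $\Delta$ the smallest $|E_l|$. The values of $l_0$, and the thresholds in $t/N$ derived below, are as follows.

| BC | width | $l_0$ | threshold |
|---|---|---|---|
| open | even | 1 | $\tau_c=2/\pi$ |
| open | odd | 0 | $\tau_1=1/\pi$ |
| periodic | odd | 1 | $\tau_c=2/\pi$ |
| periodic | $2 \bmod 4$ | 2 | $\tau_c=1/\pi$ |
| periodic | $0 \bmod 4$ | 0 | $\tau_1=1/(2\pi)$ |

We measure disorder by

$$w^2=\frac{W^2}{6N_*}.\tag{3}$$

When $l_0=0$, the effective chain of Ref. [4] has site energies that are averages of $N_*/2$ of the $\epsilon_{i,j}$. Their variance is $w^2$. We call the exponent of this chain $\gamma_{\rm eff}$.

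### B. Results

Fix the BC and a row of the table. Results (a)–(e) hold along every sequence of parameters with

$$t\to\infty,\qquad \frac tN\to\tau\in(0,\infty],\qquad \frac{W\sqrt N\,\ln^5N}{t}\to0 .\tag{4}$$

This includes the limit of Ref. [4], where $N$ and $W$ are fixed. It also includes $t=\tau N$ at any fixed $W$.

**(a) Gap.** If $l_0\ge1$ and $\tau>\tau_c$, then

$$\gamma_1=\operatorname{arcosh}(\Delta/2)+o(1).\tag{5}$$

**(b) Plateau.** If $l_0=0$ and $\tau>\tau_1$, then $\gamma_1/\gamma_{\rm eff}\to1$. In particular $\gamma_1/\ln w\to1$ if $w\to\infty$, and if $w\to0$,

$$\frac{N_*\gamma_1}{W^2}\to\frac{\Gamma(3/4)^2}{6\,\Gamma(1/4)^2}\approx0.01904 .\tag{6}$$

**(c) Several channels.** Suppose that $\pi\tau|l|<2$ for some level $l\neq0$, and that no level has $\pi\tau|l|=2$. Then $N\gamma_1/W^2$ stays between two positive constants. For all but countably many $\tau$ it converges to a limit that depends only on $\tau$ and the class of $N$. If some level has $\pi\tau|l|=2$, one still has $\gamma_1\to0$.

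**(d) Threshold.** If $l_0\ge1$, $\tau=\tau_c$ and $(\Delta-2)/w^{4/3}\to\zeta\in\mathbb R$, then

$$\gamma_1/w^{2/3}\to\Phi(\zeta),\qquad 0<\Phi(\zeta)<\infty,\tag{7}$$

where the function $\Phi$ depends only on the BC and the class of $N$.

**(e) Odd rings.** For periodic BC, odd $N$ and $2/(3\pi)<\tau<2/\pi$,

$$\frac{N\gamma_1}{W^2}\to\frac{1-\sqrt3/\pi}{8\,(4-\pi^2\tau^2)} .\tag{8}$$

The last result does not assume (4).

**(f) Strong disorder.** There is an absolute constant $C$ such that, for both BC and all $N,t,W$ with $d=\min(t/N,\,W/\sqrt N)\ge1$,

$$\gamma_1\ge\ln d-3\ln\ln(Nd)-C .\tag{9}$$

### C. Finite size scaling

Take $W$ fixed and $t=\tau N$. For every $\tau>0$ the results give

$$\lim_{N\to\infty}\gamma_1=\operatorname{arcosh}\max(1,\pi\tau l_0/2).$$

For open BC, the ratio of the exponents of even and odd widths grows like $N$ above $\tau=2/\pi$ and like $N^{2/3}$ at $\tau=2/\pi$. Below this value, away from subband edges, both parities obey the critical scaling $\gamma_1\propto1/N$.

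For periodic BC, the right side of (8) rises from about $0.0158$ at $\tau=2/(3\pi)$ and crosses the value (6) at $\tau\approx0.327$. Thus for $0.213<\tau<0.326$ the effect is reversed: odd widths are *less* localized than multiples of four.

To see the role of disorder, take open BC, $t=N^a$ with $a>1$, and $W=N^{\beta}$. For $\beta<a-\frac12$, even widths have $\gamma_1\sim(a-1)\ln N$. Odd widths have $\gamma_1\to0$ for $\beta<\frac12$, and $\gamma_1\sim(\beta-\frac12)\ln N$ for $\frac12<\beta<a-\frac12$. The two branches meet at $\beta=a-\frac12$. From there on, (9) gives $\gamma_1\ge(a-1-o(1))\ln N$ for every width. Immunity is therefore lost at $W\sim t/\sqrt N$, far below $W\sim t$.

## III. Reduction to few channels in the strong coupling regime

We first discard rare slices, then eliminate the evanescent channels exactly, and finally take the limit of the remaining small matrices. In this section the constants $C,c>0$ may depend on $\tau$, but not on $N,t,W$. We pass to subsequences when convenient.

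### A. Products of symplectic matrices

A frame $\xi=\xi_1\wedge\dots\wedge\xi_q$ is *isotropic* if the symplectic form vanishes on its span. We use the following theorem [1,2]. Let $g_j\in{\rm Sp}(2M,\mathbb R)$ be independent and identically distributed, with $\mathbb E\ln\|g_1\|<\infty$, and let their support generate a Zariski dense subgroup. Then the $M$ largest exponents are positive, and:

**(U)** For $q\le M$, the quantity $L^{-1}\mathbb E\ln\|\Lambda^q(g_L\cdots g_1)\xi\|$ converges to the sum of the $q$ largest exponents, uniformly over isotropic unit frames $\xi$.

To check density, write $n_+(S)=\begin{pmatrix}0&S\\0&0\end{pmatrix}$ and $n_-(S)=n_+(S)^T$ for symmetric $S$. Let $\mathfrak g$ be a subalgebra of $\mathfrak{sp}(2M,\mathbb R)$ and set $\mathcal J=\{S:n_-(S)\in\mathfrak g\}$.

(i) Suppose $n_\pm(1)\in\mathfrak g$. Double commutators show that $n_+(\mathcal J)\subset\mathfrak g$ and that $\mathcal J$ is closed under $SS'S''+S''S'S$. In particular $\mathcal J$ contains the spectral projections of its elements. Suppose further that $\mathcal J$ contains every coordinate projection, and that the off-diagonal entries not vanishing identically on $\mathcal J$ form a connected graph. The triple product then generates all symmetric matrices, so $\mathfrak g=\mathfrak{sp}(2M,\mathbb R)$.

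(ii) Suppose $n_-(1)\in\mathfrak g$ and $\mathfrak g$ is invariant under conjugation by $T(D)$. This conjugation sends $n_-(1)$ to $-n_+(1)$, and ${\rm diag}(1,-1)$ to $2n_+(D)-{\rm diag}(1,-1)$. Hence $n_+(1)\in\mathfrak g$ and $D\in\mathcal J$.

Since $T(h)^{-1}T(h+V)=1-n_-(V)$, these two facts give (U) for the strip whenever the support of $V_j$ contains all small diagonal matrices.

### B. Rare slices

We retain the levels with $|l|=l_0$ or $\pi\tau|l|\le2$. Let $P$ project on their $M$ modes, let $Q=1-P$, and let $b$ be the smallest $|E_l|$ among the other levels. Then $M$ is fixed, $b$ is of order $t/N$, and $\liminf b>2$.

The norm of $V_j$ may exceed $b$, so we use a weighted norm. Put

$$B=\min(1,b/|h|)^{1/2},\quad \tilde V=BVB,\quad \alpha=\frac{w\ln^5N}{b},\quad \delta=\alpha^{-1/4}w\ln^{3/2}N .$$

Condition (4) says that $\alpha\to0$. It follows that

$$\delta/b\to0,\qquad \delta^2/b=o(w),\qquad \delta^3/b^2=o(w^2).\tag{10}$$

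Call a slice *good* if the Hilbert–Schmidt norm of $\tilde V$ is at most $\delta$. The matrix $\tilde V$ is a sum of $N$ independent centered terms with norms $|\epsilon_i|(B^2)_{ii}$. The squared mode amplitudes are at most $2/N_*$, and $|E_l|\ge2t|l|/N_*$. Hence $(B^2)_{ii}\le C\ln N/N$.

Hoeffding's inequality in Hilbert space [16] bounds the probability that such a sum exceeds $\delta$ by $2\exp(-\delta^2/2\sum a_i^2)$, where $a_i$ bounds the $i$th term. Here $\sum a_i^2\le Cw^2\ln^2N$. Using also $w\ge c\alpha/N$, we get

$$p_{\rm bad}\le2N^{-c/\sqrt\alpha},\qquad Np_{\rm bad}=o\big(\min(1,w)^4\big).\tag{11}$$

We claim that *conditioning every slice to be good changes each Lyapunov exponent by at most $C\sqrt{Np_{\rm bad}}$.*

Each site energy $\epsilon$ enters the transfer matrix product as a rank-one term. Every exterior power of the product is therefore affine in $\epsilon$. (This polynomial structure is also exploited in Ref. [13].) As a function of $\epsilon$, the logarithm $F$ of its Hilbert–Schmidt norm is constant or equals ${\rm const}+\ln|\epsilon-z|$ for some $z\in\mathbb C$. The variance of $\ln|\epsilon-z|$ is bounded uniformly in $z$ and $W$.

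By the Efron–Stein inequality [17], the variance of $F$ over one slice is at most $CN$, whatever the other slices are. By Cauchy–Schwarz, conditioning this slice changes $\mathbb EF$ by at most $C\sqrt{Np_{\rm bad}}$. We condition the slices one at a time and divide by the length. This proves the claim for all partial sums of exponents, and so for each exponent.

By (11) this change is negligible in (a)–(e). For the rest of Sec. III all slices are good. They remain independent, and their law is symmetric under $V\to-V$.

### C. Evanescent channels

Sadel and Virág [11] remove expanding directions at fixed width. We do so by a symplectic reduction whose bounds are uniform in $N$.

On the range of $Q$, define $g$ by $g+g^{-1}=h$ and $\|g\|<1$. Put $m=(1-g^2)^{-1}$ and $K=gB^{-2}$, and extend all three operators by zero on the range of $P$. Then $\|g\|,\|K\|\le2/b$ and $\|m\|\le C$. Let $e\psi=(P\psi,0)$ and $T_0=T(h_P)$, where $h_P$ is the restriction of $h$ to the retained modes. Introduce the coordinates

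$$x=(P\psi_j,P\psi_{j-1}),\quad u_+=B^{-1}Q(\psi_j-g\psi_{j-1}),\quad u_-=B^{-1}Q(\psi_{j-1}-g\psi_j).$$

With $\phi=B^{-1}\psi_j=e^Tx+m(u_++gu_-)$, one step of (1) reads

$$x'=T_0x+e\tilde V\phi,\qquad gu_+'=u_++K\tilde V\phi,\qquad u_-'=gu_--K\tilde V\phi .\tag{12}$$

The symplectic form becomes $x\cdot J\bar x+u_+\cdot B^2m\,\bar u_--u_-\cdot B^2m\,\bar u_+$, where $J$ is the standard symplectic matrix.

Let $U_j$ be the image at step $j$ of the isotropic subspace $\{x=0,\ u_-=0\}$. If $U_j$ is the graph $x=Xu_+$, $u_-=Yu_+$, put $\Psi=e^TX+m(1+gY)$. By (12), the next graph is given by

$$X'=\hat Xg,\qquad \hat X=(T_0X+e\tilde V\Psi)(1+K\tilde V\Psi)^{-1},$$
$$Y'=(gY-K\tilde V\Psi)(1+K\tilde V\Psi)^{-1}g .$$

There is a norm on the $x$ space, uniformly equivalent to the Euclidean one, in which $\|T_0\|\|g\|$ is bounded by a constant below one. For finite $\tau$ this holds because $T_0$ converges to a matrix with spectral radius below $\lim\|g\|^{-1}$. For $\tau=\infty$ it follows from $\Delta\le b/2$.

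As long as $\|X\|,\|Y\|\le1$, we therefore have $\|X'\|\le\theta\|X\|+C\delta/b$ with $\theta<1$, and likewise for $Y$. By induction, $U_j$ is always a graph and

$$\|X\|,\|Y\|\le C\delta/b,\qquad \hat X=T_0X+e\tilde Vm+O(\delta^2/b)=O(\delta).\tag{13}$$

Let $U_j^\perp$ be the symplectic complement of $U_j$. Each class in $U_j^\perp/U_j$ has one representative with $u_+=0$. Orthogonality to $U_j$ fixes $u_-=\Xi x$, where $\Xi=m^{-1}K\hat X_{\rm prev}^TJ^T$ and $\hat X_{\rm prev}$ belongs to the preceding step. Thus $\|\Xi\|\le C\delta/b$.

On these representatives the symplectic form is exactly $x\cdot J\bar x$. Apply (12) and subtract the vector of $U_{j+1}$ with the same $u_+'$. The resulting map of $x$ is the symplectic matrix

$$\mathcal T=T_0+(e-\hat XK)\tilde V(e^T+mg\Xi)=T(h_P+wv)+R,\qquad v=PVP/w .\tag{14}$$

All moments of $v$ are uniformly bounded. The remainder satisfies

$$\|R\|\le C\delta^2/b=o(w),\tag{15}$$

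and its second block column is $O(\delta^2/b^2)=o(1)$.

We also need the mean of $R$. With $\rho=mg$, Eq. (13) gives

$$R=e\tilde Vmg\Xi-T_0XK\tilde Ve^T-eV\rho Ve^T+O(\delta^3/b^2).$$

Since $X$ and $\Xi$ depend only on earlier slices, the first two terms have conditional mean zero. The mean of $V\rho V$ is $(W^2/12)\,{\rm diag}(\rho_{ii})$, up to $O(p_{\rm bad}W^2)=o(w^2)$.

Now $\rho$ is an odd function of $h$, so its diagonal vanishes when the slice is bipartite. For odd rings the diagonal is constant. It shifts all retained levels by $O(w^2\ln N/b)$, and from now on we absorb this shift in $h_P$, which preserves (15). In all cases,

$$\|\mathbb E[R\mid\text{past}]\|=o(w^2)\quad\text{uniformly in the past}.\tag{16}$$

### D. Passing to the limit

Extend a frame of the initial subspace $U_1$ by the representatives of an isotropic frame $\xi$. After any number of steps, its volume is the product of the volume of the $U$ frame and the volume of the transported $\xi$. This holds up to factors independent of the length, because $X,Y,\Xi$ are bounded. Property (U) for the strip then gives

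$$\gamma_M+\dots+\gamma_{M-q+1}=\lim_{L\to\infty}L^{-1}\,\mathbb E\ln\|\Lambda^q(\mathcal T_L\cdots\mathcal T_1)\xi\|.\tag{17}$$

Cut the product into blocks $\Pi_L$ of length $L$. The right side of (17) lies between the infimum and the supremum of $L^{-1}\mathbb E[\ln\|\Lambda^q\Pi_L\xi\|\mid\text{past}]$ over all pasts and isotropic unit frames.

Suppose that $\kappa\to0$ and that, for each $s$, the block $\Pi_{\lfloor s/\kappa\rfloor}$ converges in law to $\mathcal M(s)$, up to an orthogonal left factor. Suppose the convergence is uniform in the past and the second moments are bounded. The logarithms are then uniformly integrable, since a symplectic matrix and its inverse have equal norms. If $\mathcal M$ has property (U), we take the limit (4) first and $s\to\infty$ afterwards. This shows that

$$\gamma_i/\kappa\ \text{ converges to the corresponding exponent of }\mathcal M,\qquad i\le M.\tag{18}$$

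The same argument works with $\kappa=1$ and a limit in discrete time.

When $\kappa\to0$, each step below will have the form $1+\sqrt\kappa Z_j+\kappa A$ in a rotating frame. The errors will have conditional mean and second moment $o(\kappa)$. The $Z_j$ will be independent and centered, with bounded moments and convergent time-averaged covariance. The martingale central limit theorem and the stability of stochastic equations [18] then give the required convergence, with

$$d\mathcal M=(d\mathcal B+A\,ds)\mathcal M .\tag{19}$$

Here $\mathcal B$ is a Brownian motion with the averaged covariance. Second moments grow by at most $1+C\kappa$ per step. We will always have $Z_j^2=0$, so the Itô and Stratonovich forms agree.

By the support theorem [19], the support of $\mathcal M(1)$ contains $e^{(1-s)A}e^Ze^{sA}$ for $0\le s\le1$ and every $Z$ in the support of $\mathcal B(1)$. Thus $\mathcal M$ has positive exponents and property (U) if these $Z$ and their repeated commutators with $A$ generate $\mathfrak{sp}(2M,\mathbb R)$.

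### E. The gap and the plateau

*Proof of (a).* The eigenvalues of $T_0$ have moduli $\lambda^{\pm1}$, where $\ln\lambda=\operatorname{arcosh}(\Delta/2)+o(1)$ is bounded away from zero. Since $b\le3\Delta$, we have $\mathcal T-T_0=O(\delta)=o(\lambda)$. A fixed cone around the unstable Lagrangian subspace of $T_0$ is therefore invariant. Within it, the unstable component of every vector grows by $\lambda(1+o(1))$ per step. Equation (17) gives (5).

*Proof of (b).* Now $h_P=0$. For open BC, $wv$ is the site energy of the effective chain. For periodic BC the two zero modes live on different sublattices. Then $wv$ is diagonal and, before conditioning, its entries are two independent copies of that energy.

We first check that two independent copies $g^{(1)},g^{(2)}$ of a chain with property (U) again have it. For $q=1$, follow the larger component of the vector. For $q=2$, an isotropic unit bivector has components $\pm a$ along the two area elements and a component $Z\in\mathbb R^2\otimes\mathbb R^2$. The Plücker relation gives $|\det Z|=a^2$, so $\|Z\|_{\rm HS}^2\ge\frac12$. This component evolves into $g^{(1)}Zg^{(2)T}$, and we apply (U) to each factor in turn. The matching upper bounds follow from the norms of the products.

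If $w$ has a finite positive limit, then $R=o(1)$. The limit is one or two copies of a chain with an absolutely continuous potential. By (18) with $\kappa=1$, both $\gamma_1$ and $\gamma_{\rm eff}$ converge to its positive exponent.

If $w\to0$, take $\kappa=w^2$ and use (15) and (16). The matrix $T_0$ is a quarter turn, so the noise alternates between $n_+$ and $n_-$. Each copy, and also the effective chain, converges to the planar diffusion with generator $\frac14(y^2\partial_x^2+x^2\partial_y^2)$.

The ratio $z=y/x$ has generator $\frac14(\sqrt{1+z^4}\,\partial_z)^2$ and stationary density proportional to $(1+z^4)^{-1/2}$. The drift of $\frac14\ln(x^4+y^4)$ is $z^2/[2(1+z^4)]$. Its average is the known band-center constant $\Gamma(3/4)^2/\Gamma(1/4)^2$ [5,6]. This proves (6).

If $w\to\infty$, then $\|\mathcal T^{\pm1}\|\le w(\|v\|+2)$, so $\gamma_M\le\ln w+C$. Write $x=(p,wy)$. The two bounds on $R$ give

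$$\mathcal Tx=w(vp-y,\,0)+o(w)\|(p,y)\|.$$

On any Lagrangian subspace, the determinant of $(p,y)\mapsto vp-y$ is a polynomial in the entries of $v$. It is nonzero, as one sees by setting $v$ equal to the imaginary unit. The limit law of the entries is absolutely continuous. By compactness, for each $\eta>0$ the smallest singular value of this map exceeds some $c_\eta>0$ with probability $1-\eta$, uniformly in the subspace.

After such a step, every transported vector has its second component smaller than its first. If the next step is of the same kind, it multiplies the volume by at least $(c_\eta w/2)^M$. Hence $\gamma_1+\dots+\gamma_M\ge(1-4\eta)M\ln w-C_\eta$. It follows that $\gamma_1\sim\ln w$. The same argument with $R=0$ applies to $\gamma_{\rm eff}$.

### F. Several channels and the threshold

Here $\tau$ is finite, so $N\to\infty$ and $w,\delta\to0$. For $r=0,1$ and $0\le y\le1$, let $f_r(y)\in\mathbb R^M$ have the components $\sin(\pi r/2-\pi ly/2)$ for the retained $l$. For periodic BC include the cosines as well. Riemann sums over the two sublattices give

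$$\mathbb E\,v\otimes v\to\sum_{r=0,1}\int_0^1(f_rf_r^T)\otimes(f_rf_r^T)\,dy,\qquad \sum_{r=0,1}\int_0^1f_rf_r^T\,dy=1.\tag{20}$$

The range $\mathcal S$ of this covariance is spanned by the matrices $f_rf_r^T$, and it contains $1$.

Suppose a nonzero level is retained. Then criterion (i) applies to any $\mathfrak g$ containing $n_\pm(1)$ whose $\mathcal J$ contains $\mathcal S$ and $\lim h_P$. Indeed, $\mathcal J$ contains the projection on each level. For periodic BC, compressing $f_rf_r^T$ to a level gives both of its coordinate projections for suitable $r,y$. Finally, no product of two components of $f_r(y)$ vanishes identically, except for the two zero modes. The graph is therefore connected.

*Proof of (c).* If a level lies exactly at the edge, $\mathcal T$ converges uniformly to a matrix of spectral radius one, so $\gamma_M\to0$.

Otherwise, write the retained levels as $2\cos k_l$. In each mode, replace $(p,p_-)=(\psi_j,\psi_{j-1})$ by

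$$z=\sqrt{\sin k_l}\;p+\mathrm i\,(p\cos k_l-p_-)/\sqrt{\sin k_l}.\tag{21}$$

Then $T_0$ acts as $z\to e^{-\mathrm ik_l}z$.

To handle all resonances, choose a subsequence along which $(\nu\cdot k\bmod2\pi)/w^2$ converges in $[-\infty,\infty]$ for every integer vector $\nu$. Residues are taken in $(-\pi,\pi]$. The $\nu$ with a finite limit form a group $\mathbb L$. On this group the limit is additive, so it equals $\nu\cdot\vartheta$ for some real vector $\vartheta$.

Put $k'=k-w^2\vartheta$. Over $s/w^2$ steps, the average of $e^{\mathrm ij\nu\cdot k'}$ tends to one for $\nu\in\mathbb L$ and to zero otherwise. In the frame rotating with $k'$ we obtain (19) with $\kappa=w^2$. The drift $A$ generates the rotation by $\vartheta$. The covariance is that of $n_-(v)$, averaged over the group of rotations annihilated by $\mathbb L$.

This group contains $\lim T_0$. The noise therefore generates an algebra that contains $n_-(\mathcal S)$ and is invariant under conjugation by $\lim T_0$. By (ii) and (i) it is the full algebra. So every subsequence has a further one along which $\gamma_1/w^2$ has a finite positive limit. This gives the two-sided bound.

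The limiting angles are $k_l=\pi/2-\arcsin(\pi\tau l/2)$. The analytic functions $1$ and $\arcsin(\pi\tau l/2)$, $l>0$, are linearly independent, as their Taylor coefficients show. Outside a countable set of $\tau$, the only resonances are thus those that follow from $k_l+k_{-l}=\pi$ and $k_0=\pi/2$. These hold exactly for bipartite slices and do not occur for odd rings. Then $\mathbb L$ is fixed, we may take $\vartheta=0$, and the limit is unique.

*Proof of (d).* We use the band-edge scale $\kappa=w^{2/3}$ of Ref. [6]. Here $h_P=(2+\kappa^2\zeta)\Sigma+o(\kappa^2)$ with $\Sigma=\operatorname{sgn}h_P$. In the coordinates $\big(p,(\Sigma p-p_-)/\kappa\big)$, Eq. (14) becomes

$$\mathcal T={\rm diag}(\Sigma,\Sigma)\big[1+\sqrt\kappa\,n_-(v)+\kappa A+\dots\big],\qquad A=n_+(\Sigma)+\zeta n_-(\Sigma).$$

The dots stand for a centered term of variance $O(\kappa^3)$ and terms of size $o(\kappa)$. The latter include $O(\|R\|/\kappa)$, because (10) gives $\delta=o(\kappa)$. Removing the alternating signs yields (19), with a noise whose support contains $n_-(\mathcal S)$.

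The commutator $G=[A,n_-(1)]={\rm diag}(\Sigma,-\Sigma)$ satisfies

$$[G,n_-(1)]=-2n_-(\Sigma),\qquad [A,G]=-2n_+(1)+2\zeta n_-(1).$$

The generated algebra thus contains $n_\pm(1)$, and $\Sigma\in\mathcal J$. It is the full algebra by (i), and (18) gives (7).

### G. Periodic boundary conditions with odd $N$

*Proof of (e).* One doubly degenerate level propagates, with $4\sin^2k=4-\pi^2\tau^2$ in the limit. Put $\chi=1/(4-\pi^2\tau^2)$. The covariance involves only the frequencies $0,\pm2k,\pm4k$, and $k\ne\pi/2$. It is therefore averaged over all common phases of the vector $z=x+\mathrm iy\in\mathbb C^2$ of (21). The drift $A$ only changes this phase and plays no role.

A slice acts by $y\to y+Sx$. By (20), per unit of rescaled time, $S=s_0+s_1\sigma_x+s_2\sigma_z$, with Pauli matrices $\sigma$ and uncorrelated coefficients of variances $2\chi,\chi,\chi$. The components of $Sx$ along and across $x$ are then uncorrelated, with variances $3\chi|x|^2$ and $\chi|x|^2$.

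Let $I=|z|^2$ and $I'=2(x_1y_2-x_2y_1)$. After phase averaging, $I$ has drift $2\chi I$ and $I'$ has none. Both have variance rate $\chi(3I^2-I'^2)/2$, and their covariance rate is $\chi II'$. By Itô's formula, $\mu=I'/I\in[-1,1]$ has the generator

$$\mathcal L=\tfrac{\chi}{4}(3+\mu^2)\,\partial_\mu(1-\mu^2)\partial_\mu ,$$

and $\frac12\ln I$ has drift $\chi(5+\mu^2)/8$.

The average of $\mu^2$ with weight $1/(3+\mu^2)$ is $\langle\mu^2\rangle=6\sqrt3/\pi-3$. The equation $\mathcal LF=\mu^2-\langle\mu^2\rangle$ has a solution that is smooth on $[-1,1]$. Hence $\langle\mu^2\rangle$ is also the time average from any starting point, and

$$\gamma_2/w^2\to\chi(1+3\sqrt3/\pi)/4 .$$

A Lagrangian frame with complex coordinate matrix $Z$ has volume $|\det Z|$. A slice multiplies $Z$ by $1+\frac{\mathrm i}2S(1+\bar ZZ^{-1})$. The terms containing $\bar ZZ^{-1}$ vanish on phase averaging, so $\ln|\det Z|$ has drift $\mathbb E\operatorname{tr}S^2/8=\chi$. Thus $(\gamma_1+\gamma_2)/w^2\to\chi$. Subtraction gives $\gamma_1/w^2\to\frac34\chi(1-\sqrt3/\pi)$, which is (8).

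## IV. Loss of immunity at strong disorder

We now prove (f) for the original, unconditioned model. Put $n=\lceil\ln(Nd)\rceil$ and $\eta=d/n^3$. We may assume $\eta\ge3$, since otherwise (9) is trivial. All constants in this section are absolute.

We use Wegner's bound [20]. A fixed symmetric matrix of size $\mathcal N$ plus our diagonal disorder has on average at most $2\mathcal N\eta/W$ eigenvalues in $[-\eta,\eta]$, for any $\eta>0$. Since $W\ge1$, its inverse satisfies $\mathbb E\ln_+\|\cdot\|\le\ln\mathcal N+C$.

### A. Levels of one slice

For a slice we need the stronger estimate

$$\mathbb P\big(\|H_j^{-1}\|\ge1/\eta\big)\le Cn\eta/d+e^{-n}.\tag{22}$$

Let $r=C_0n$ with a large integer $C_0$. If $W\ge t/r$ or $N\le r$, Wegner's bound already gives (22).

Otherwise, divide the slice into windows of length between $r$ and $2r$. Except with probability $N(3/4)^{\lfloor r/2\rfloor}\le e^{-n}$, every window contains two adjacent sites with $|\epsilon_i|\le W/4$.

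For an eigenvector with $|E|\le\eta$ we have $|E-\epsilon_i|/t\le2/r$. So $\psi_i^2+\psi_{i+1}^2$ varies by a bounded factor within a window. With $\varphi(\epsilon)=1-4\epsilon^2/W^2$, every such normalized eigenvector then satisfies $\sum_i\varphi(\epsilon_i)\psi_i^2\ge c/r$.

Let $F=\int_{-\eta}^{\eta}\mathcal N_>(E)\,dE$, where $\mathcal N_>(E)$ counts the levels above $E$. Then $\partial F/\partial\epsilon_i$ is the sum of $\psi_i^2$ over the levels in $[-\eta,\eta]$. The probability in (22) is therefore at most

$$e^{-n}+Cr\sum_i\mathbb E\Big[\varphi(\epsilon_i)\frac{\partial F}{\partial\epsilon_i}\Big]=e^{-n}+\frac{8Cr}{W^2}\sum_i\mathbb E[\epsilon_iF].\tag{23}$$

The equality is an integration by parts, using $\varphi(\pm W/2)=0$.

Group the sites into intervals of length between $\ell$ and $2\ell$, where $\ell=\min(N,\lfloor t^2/W^2\rfloor)$. Cutting out one interval changes $\mathcal N_>$ by $O(1)$. Up to $O(1)$, the count for the isolated interval is its Prüfer phase divided by $\pi$ [21].

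At site $i$ this phase advances by a deterministic angle, a term $O(W^2/t^2)$, and $\epsilon_i/t$ times a bounded function of the preceding phase. The last terms are martingale differences. Since $\ell W^2/t^2\le1$, the count has bounded variance.

Thus $F$ differs by $O(\eta)$ in root mean square from a function of the sites outside the interval. By Cauchy–Schwarz, the interval contributes at most $C\eta W\sqrt\ell$ to $\sum_i\mathbb E[\epsilon_iF]$. There are at most $N/\ell$ intervals. The last term of (23) is hence at most $Cr\eta N/(W\sqrt\ell)\le Cr\eta/d$, which proves (22).

### B. Decay along the strip

Let $G_L$ be the $(1,L)$ block of the zero-energy Green function of $L$ slices, and put $a_L=\mathbb E\ln\|G_L\|$. Up to sign, $G_L^{-1}$ is the upper left block of $T(H_L)\cdots T(H_1)$. Its smallest singular value is at most the $N$th largest one of that product. Hence $\gamma_1\ge\limsup(-a_L/L)$.

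Join two strips through one extra slice. Up to sign, the new corner block is the product of the two old ones with $(H_j-\Sigma_j)^{-1}$ between them. The self-energy $\Sigma_j$ is symmetric and independent of the extra slice. Wegner's bound gives $a_{L+L'+1}\le a_L+a_{L'}+\ln N+C$, and so

$$\gamma_1\ge-\frac{a_n+\ln N+C}{n+1}.\tag{24}$$

By (22), with probability at least $1-C/n$ all $n$ slices have $\|H_j^{-1}\|\le1/\eta$. Write $G_n=\pm F_1\cdots F_n$, where $F_j=(H_j-F_{j-1})^{-1}$ and $F_0=0$. On this event, induction gives $\|F_j\|\le1/(\eta-1)$. Using Wegner's bound on the complement,

$$a_n\le-(1-C/n)\,n\ln(\eta-1)+\ln(nN)+C .$$

Both $\ln\eta$ and $\ln N$ are at most $n$. Equation (24) therefore yields $\gamma_1\ge\ln\eta-C$, which is (9).

## V. Discussion

Three energies control the effect: the longitudinal band width, the level spacing $t/N$, and the level fluctuation $w\sim W/\sqrt N$. Weinmann and Evangelou [4] attributed the oscillations to gaps between subbands, and the thresholds in the table are those of the clean subbands. Results (a)–(d) show that fixed disorder, however strong, does not move them as $N\to\infty$. The evanescent channels also leave the constant (6) unchanged. This relies on the vanishing diagonal of $\rho$, since the band-center anomaly is sensitive to energy shifts of order $w^2$ [6].

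The scale $N\sim(t/W)^2$ appears in Ref. [4] as an estimate for the range of critical scaling. Results (b) and (f) identify it as the end of immunity. For $t\gg N$, the law $\gamma_1\propto W^2/N$ ends earlier, at $W\sim\sqrt N$.

The diffusion behind (8) is of the kind solved for two-leg ladders [7,8], and we claim no novelty for the number $1-\sqrt3/\pi$. What is new is that it governs wide rings at fixed disorder and reverses the order of the classes. The even-odd effect for random hopping [22] has a different origin, a chiral symmetry of the disordered system, which on-site disorder breaks.

Our results have the following limits:

- They give no convergence rates. For multiples of four we expect slow convergence, because weakly coupled, statistically identical chains respond logarithmically to their coupling [23].
- The weak localization conjectured in Ref. [4] is proved only for bounded $N/t$.
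- The logarithms in (4) and (9) are not optimized, and (9) is informative only when $d$ exceeds a power of $\ln N$.
- Beyond $W\sim t/\sqrt N$ we have only a lower bound on $\gamma_1$.

## VI. Conclusions

We have extended the theory of parity-dependent localization from infinite coupling at fixed width to joint limits of width, coupling and disorder. At fixed disorder, strong localization of even widths with open BC begins at $t=2N/\pi$, where $\gamma_1\propto N^{-1/3}$. Odd widths are described by one effective chain throughout $t/N>1/\pi$. For periodic BC the thresholds depend on $N$ modulo four, and the effect is reversed in an explicit window. Up to logarithms, immunity to strong localization survives as long as $W\ll t/\sqrt N$ and is lost beyond that scale.
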